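\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Dc}{\mathfrak D}
\newcommand{\En}{\mathcal E}
\newcommand{\Mb}{\mathcal M_b}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capp}{cap}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Elliptic problems beyond measure data]{Elliptic problems beyond measure data:\\ the threshold of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

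\begin{document}

\subjclass[2020]{35J92 (35A02, 35R06, 46E35)}
\keywords{Besov spaces, Elliptic PDEs, Measure data problems, Uniqueness, Very weak solutions}

\begin{abstract}
For $1<p<n$ we solve the Dirichlet problem for equations of $p$-Laplace type with measurable coefficients and data in the Besov space $B^{-\alpha}_{1,\infty}$, where $\alpha\ge0$ is small. The classical measure data estimates remain true with the total variation replaced by the norm of $B^0_{1,\infty}$. A datum from this space, mollified at scale $r$, has mass $O(\log\frac1r)$. For the $p$-Laplacian we prove that the approximable solution is unique when this mass is $o(\log\frac1r)$, and that for every $p\ne2$ uniqueness can fail otherwise. In particular, for $p\neq2$ the problem is well posed in $\Mb+B^0_{1,q}$ if and only if $q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

We ask how rough the datum $f$ may be if the problem
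\begin{equation}\label{eq:main}
\begin{cases}-\dv\A(x,\nabla u)=f&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega\end{cases}
\end{equation}
is to have a very weak solution, and only one. Here $\Omega\subset\rn$ is a bounded Lipschitz domain and $\A$ has $p$-growth with $1<p<n$.

When $f$ is a finite measure, the linear theory is due to Stampacchia \cite{St} and the nonlinear existence theory to Boccardo and Gallou\"et \cite{BG}; see also \cite{KM,DMOP}. Uniqueness was proven for integrable data in \cite{B6} and for measures not charging sets of zero capacity in \cite{BGO}. Chlebicka \cite{C} carried this theory over to generalized Orlicz growth, and pointed out that the sharp condition on the datum for uniqueness was unknown already for $p$-growth. Very recently De Filippis, Kuusi and Mingione \cite{DKM} (for $p>2$ and asymptotically homogeneous operators) and Hara \cite{H} (for the $p$-Laplacian, including $p<2$) proved uniqueness for \emph{every} finite measure. The threshold of uniqueness therefore lies outside the class of measures. There even existence is a problem: the basic estimate, obtained by testing with a truncation of $u$, needs the total variation of $f$, and the perturbative methods of \cite{IS,L} work only near the energy space. We develop the theory beyond measures and locate the threshold.

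\subsection*{Data beyond measures}
Let $\Delta_i$, $i\ge0$, be the Littlewood--Paley projections on $\rn$. The Besov space $B^{-\alpha}_{1,q}$ is normed by the $\ell^q$ norm of $(2^{-\alpha i}\|\Delta_if\|_{L^1})_i$. The space $B^0_{1,\infty}$ contains the finite measures $\Mb$. If $\eta_r$ is a smooth compactly supported mollifier, then
\begin{equation}\label{eq:mass}
\|f*\eta_r\|_{L^1}\le C\sum_{i\ge0}\min\{1,2^{-i}/r\}\,\|\Delta_if\|_{L^1}.
\end{equation}
So this mass is $O(\log\frac1r)$ for every $f\in B^0_{1,\infty}$, while it is bounded exactly for measures. We call $f\in B^0_{1,\infty}$ \emph{sublogarithmic} if
\begin{equation}\label{eq:sublog}
\liminf_{r\to0}\frac{\|f*\eta_r\|_{L^1}}{\log(1/r)}=0 .
\end{equation}
A change of the mollifier changes the numerator by a bounded amount. By \eqref{eq:mass}, all elements of $\Mb+B^0_{1,q}$ with $q<\infty$ are sublogarithmic.

\subsection*{Problems with Besov data}

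\subsubsection*{\underline{Assumptions}}
There is $\Lambda\ge1$ such that
\begin{itemize}
\item[$(\A1)$] $\A:\Omega\times\rn\to\rn$ is a Carath\'eodory function;
\item[$(\A2)$] $\A(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p$ and $|\A(x,\xi)|\le\Lambda|\xi|^{p-1}$;
\item[$(\A3)$] $(\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')>0$ for $\xi\ne\xi'$.
\end{itemize}

\subsubsection*{\underline{Special cases}}
The model operator is the $p$-Laplacian, given by $\A_p(\xi)=|\xi|^{p-2}\xi$. A model sublogarithmic datum which is not a measure is the principal value of $x_1|x|^{-n-1}|\log|x||^{-s}$ near the origin, with $0<s\le1$. For $0<\alpha<1$ the space $B^{-\alpha}_{1,\infty}$ contains derivatives of order $\alpha$ of measures, and sums of dipoles $\sum c_i(\delta_{x_i}-\delta_{y_i})$ with $\sum|c_i||x_i-y_i|^\alpha<\infty$.

\subsubsection*{\underline{Notation}}
We put $T_t(s)=\max\{-t,\min\{s,t\}\}$. If all $T_tu$ are Sobolev functions, $\nabla u$ is the generalized gradient of \cite{B6}, defined by $\nabla T_tu=\one_{\{|u|<t\}}\nabla u$.

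\subsubsection*{\underline{Very weak solutions}}
\begin{definition}
Let $\alpha\ge0$ and $f\in B^{-\alpha}_{1,\infty}$. An \emph{approximating sequence} (of order $\alpha$) consists of functions $f_k\in L^\infty(\rn)$ which are bounded in $B^{-\alpha}_{1,\infty}$ and converge to $f$ in $\mathcal D'(\Omega)$. An a.e.\ limit of the weak solutions $u_k\in W^{1,p}_0(\Omega)$ with such data is an \emph{approximable solution} to \eqref{eq:main}.
\end{definition}
Mollifications of $f$ are admissible. For a measure, so is every distributionally convergent sequence of bounded functions with bounded $L^1$ norms.

\begin{theorem}\label{theo:main}
Let $1<p<n$, let $\Omega\subset\rn$ be a bounded Lipschitz domain, and let $\A$ satisfy $(\A1)$--$(\A3)$. There are $\alpha_0,C>0$, depending only on $n,p,\Lambda,\Omega$, with the following properties.
\begin{itemize}
\item[(i)] Let $0\le\alpha\le\alpha_0$ and $f\in B^{-\alpha}_{1,\infty}$. For every approximating sequence, a subsequence of $u_k$ converges a.e.\ to a function $u$ with all $T_tu\in W^{1,1}_0(\Omega)$, and $\A(x,\nabla u_k)\to\A(x,\nabla u)$ in $L^1(\Omega)$. Thus approximable solutions exist and are distributional solutions.
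\item[(ii)] This solution satisfies
\[
\big\||u|^{p-1}\big\|_{L^{\frac n{n-p+\alpha},\infty}}+\big\||\nabla u|^{p-1}\big\|_{L^{\frac n{n-1+\alpha},\infty}}\le C\sup_k\|f_k\|_{B^{-\alpha}_{1,\infty}} .
\]
For mollifications the right-hand side is at most $C\|f\|_{B^{-\alpha}_{1,\infty}}$.
\item[(iii)] If $\A=\A_p$, $\alpha=0$, and $f$ is sublogarithmic, then the approximable solution is unique.
\item[(iv)] If $\A=\A_p$, $\alpha=0$, and $p\ne2$, then some $f\in B^0_{1,\infty}$ with compact support in $\Omega$ has two approximable solutions. Both are local weak solutions away from one point $x_0$ and are $O(|x-x_0|^{\frac{p-n}{p-1}})$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $p\ne2$ and $1\le q\le\infty$. The $p$-Laplace problem \eqref{eq:main} has exactly one approximable solution of order $0$ for each $f\in\Mb+B^0_{1,q}$ if and only if $q<\infty$.
\end{corollary}

\begin{remark}
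The datum in (iv) may be multiplied by any positive constant. Hence $0$ in \eqref{eq:sublog} cannot be replaced by any positive number.
\end{remark}

For $\alpha=0$, part (ii) is the estimate of \cite{B6} with a weaker norm of the datum. Part (iii) extends the uniqueness theorems of \cite{DKM,H} for the $p$-Laplacian, and uses the result of \cite{H} for nonnegative measures. The other parts are independent of these papers. Colombo and Tione \cite{CT} showed that distributional solutions are not unique even for $f=0$; in (iv) both solutions are limits of weak solutions and grow no faster than the fundamental solution. We treat only power growth, and $\alpha_0$ is not explicit, since it comes from a compactness argument.

Truncations of our solutions need not have finite energy. In place of this energy we control an \emph{envelope} of $u$, which records at each dyadic scale by how much $u$ fails to obey De Giorgi's decay. An envelope yields H\"older continuous test functions, in the spirit of the Lipschitz truncation used in \cite{L}. With them we show that typical blow-ups are renormalized solutions, which lets us improve any envelope until it is bounded by the datum. Condition \eqref{eq:sublog} makes typical blow-ups of $f$ measures of one sign, and a local Kato inequality then gives uniqueness. Related selections of scales and blow-ups for measures appear in \cite{DKM,H}. In the counterexample, alternating flat and steep layers of $u$ keep a source and a sink from cancelling as they merge.

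After the preliminaries, Section~\ref{sec:env} introduces envelopes, and Section~\ref{sec:appr} proves compactness for approximate problems. Their limits are studied in Section~\ref{sec:ren}. Existence, uniqueness and non-uniqueness occupy Sections~\ref{sec:sola}--\ref{sec:non}, and Section~\ref{sec:proof} collects the proof of the theorem.

\section{Preliminaries}

\subsection{Notation}
We write $r_i=2^{-i}$ for $i\in\Z$, $B_R=B(0,R)$, $p'=\frac p{p-1}$ and $p^*=\frac{np}{n-p}$. The sign $\lesssim$ hides constants that do not depend on the running indices and parameters. After a dilation we assume $\Omega\subset B_1$, except in Section~\ref{sec:non}. Functions in $W^{1,p}_0(\Omega)$ are extended by zero.

From now on $\eta$ is the density of $\sum_{i\ge1}r_iX_i$, where the $X_i$ are independent and uniformly distributed in $B_1$. It is smooth and supported in $\overline B_1$. We also use the probability density $\omega(x)=c(1+\frac{|x|}{n+1})^{-n-1}$, for which $|\nabla\omega|\le\omega$. As usual $\eta_r=r^{-n}\eta(\cdot/r)$, and likewise $\omega_r$.

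Let $\Dc$ be the class of open sets $D$ such that $B(x,r)\setminus D$ contains a ball of radius $c_\Omega r$ for all $x\notin D$ and $r>0$. Here $c_\Omega>0$ is fixed so that $\Omega\in\Dc$. The class contains $\rn$ and is invariant under translations and dilations. A function in $W^{1,p}(\rn)$ vanishing a.e.\ off $D\in\Dc$ vanishes at its Lebesgue points off $D$. Hence it vanishes quasieverywhere off $D$ and lies in $W^{1,p}_0(D)$, see \cite[Chapter~4]{HKM}.

\subsection{Function spaces}
A sequence $g=(g_i)_{i\in\Z}$ of nonnegative locally Lipschitz functions is \emph{regular} if $|\nabla g_i|\le g_i/r_i$. Then $g_i$ is essentially constant on balls of radius $r_i$, and $\sup g_i\lesssim r_i^{-n}\|g_i\|_{L^1}$. We put
\[\|g\|_\alpha=\sup_i\,\min\{1,r_i\}^\alpha\|g_i\|_{L^1}.\]

Let $f\in B^{-\alpha}_{1,\infty}$, and let $\dot\Delta_i$, $i\in\Z$, be the homogeneous projections. There is a Schwartz field $\Psi$ with $\dot\Delta_if=r_i\dv F_i$, where $F_i=\Psi_{r_i}*\dot\Delta_if$. With $d_i=C\omega_{r_i}*|\dot\Delta_if|$ we obtain a regular sequence $d=d(f)$ such that
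\[
f=\sum_{i\in\Z}r_i\dv F_i,\qquad |F_i|+r_i|\dv F_i|\le d_i,\qquad\|d\|_\alpha\lesssim\|f\|_{B^{-\alpha}_{1,\infty}} .
\]
Let $0<s<1$, and let $W$ be a test function supported in $G$. For $i>0$ we split $W=(W-W*\eta_{r_i})+W*\eta_{r_i}$ and integrate the second part by parts. This gives
\begin{equation}\label{eq:pair}
|\langle f,W\rangle|\lesssim\sum_{i\le0}\int d_i|W|+\|W\|_{C^s}\sum_{i>0}r_i^s\int_{G+B_1}d_i .
\end{equation}

\subsection{The operator}
We call $(u,\sigma)$ a \emph{$\Lambda$-pair} if $\sigma\cdot\nabla u\ge\Lambda^{-1}|\nabla u|^p$ and $|\sigma|\le\Lambda|\nabla u|^{p-1}$ a.e. Put $\Lambda'=\Lambda^{2p-1}$. De Giorgi's interior and boundary estimates \cite[Chapter~7]{G} provide $b\in(0,\frac{p-1}2)$ with the following property. If $D\in\Dc$, $u\in W^{1,p}(B_1)$ vanishes off $D$, $(u,\sigma)$ is a $\Lambda'$-pair, and $-\dv\sigma=f$ in $B_1\cap D$, then
\begin{equation}\label{eq:DG}
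\Big(r^p\fint_{B_r}|\nabla u|^p\Big)^{1/p'}\lesssim r^{2b}\Big(\inf_c\fint_{B_1}|u-c|^{p-1}+\|f\|_{L^\infty}\Big),\qquad r\le\tfrac12 .
\end{equation}

We fix three more exponents. Let $\kappa=\min\{1,\frac1{p-1}\}$. Choose $q\in(1,p)$ so close to $p$ that
\begin{equation}\label{eq:q}
\frac{q^*}{p'}>p-1\qquad\text{and}\qquad\frac{q\,q^*/p'}{q^*/p'+q/p}>p-1 .
\end{equation}
For $q=p$ the left-hand sides equal $\frac{n(p-1)}{n-p}$ and $\frac{n(p-1)}{n-1}$. Finally choose $a>0$ with $2a/b<\min\{\kappa,\frac{p-q}q\}$. For an open set $G$ we set
\[\|f\|^*_G=\sup\{|\langle f,W\rangle|:\ W\in C_c^\infty(G),\ \|W\|_{C^{2a}}\le1\}.\]

We shall use the div--curl lemma of Conti, Dolzmann and M\"uller \cite{CDM}. On a ball, let $\sigma_k\rightharpoonup\sigma$ in $L^{p'}$ and $\xi_k\rightharpoonup\xi$ in $L^p$. Suppose that $\sigma_k\cdot\xi_k$ is equi-integrable, and that $\dv\sigma_k$ and $\operatorname{curl}\xi_k$ are relatively compact in $W^{-1,1}=(W_0^{1,\infty})'$. Then $\sigma_k\cdot\xi_k\to\sigma\cdot\xi$ in distributions.

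\subsection{Capacities}
Capacity means Sobolev $p$-capacity, and we use quasicontinuous representatives. A measure splits as $\mu=\mu_0+\mu_s$, where $\mu_0$ does not charge sets of zero capacity and $\mu_s$ is carried by such a set. For $z\in W^{1,p}(\rn)$ and $\lambda>0$,
\begin{equation}\label{eq:cap}
\capp\Big\{x:\ \sup_{r<1}\fint_{B(x,r)}|z|^{p^*}>\lambda^{p^*}\Big\}\lesssim\lambda^{-p}\|z\|^p_{W^{1,p}} .
\end{equation}
Indeed, by the Sobolev--Poincar\'e inequality, at such $x$ either $\fint|z|\gtrsim\lambda$ or $r^p\fint|\nabla z|^p\gtrsim\lambda^p$ on some $B(x,r)$. The first set is estimated in \cite[Section~4.8]{EG}, and the second by Vitali's covering lemma.

\section{Envelopes and truncation}\label{sec:env}

For a regular sequence $g$ we write
\[s_i=r_i^{p-b}g_i,\qquad S_j=\sum_{i\le j}s_i,\qquad S=\sum_{i\in\Z}s_i .\]
The $S_j$ will always be finite, and $|\nabla S_j|\le S_j/r_j$. For $u\in W^{1,p}_{loc}(\rn)$ let
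\[E(x,r)=\inf_c\fint_{B(x,r)}\big(|u-c|^{p-1}+r^{p-1}|\nabla u|^{p-1}\big).\]

\begin{definition}
A regular sequence $g$ is an \emph{envelope} of $u$ if $E(x,r_j)\le r_j^bS_j(x)$ for all $x\in\rn$ and $j\in\Z$.
\end{definition}

Suppose that $g$ is an envelope of $u$, that $(u,\sigma)$ is a $\Lambda$-pair, and that $v=\psi(u)$ with $|\psi|,|\psi'|\le1$. Then
\begin{equation}\label{eq:avg}
\fint_{B(x,r_j)}|\sigma|\lesssim r_j^{b+1-p}S_j(x),\qquad\inf_c\fint_{B(x,r_j)}|v-c|\lesssim\big(r_j^bS_j(x)\big)^\kappa .
\end{equation}
The same holds for $\sigma-\sigma'$ and $\psi(u-u')$ when two pairs share the envelope $g$.

\begin{lemma}[Truncation]\label{lem:tr}
Let $D\in\Dc$ and $\sum_{i>0}r_i^ag_i\in L^1_{loc}$. Let $\sigma\in L^{p'}_{loc}$ and $v\in W^{1,p}_{loc}$ satisfy \eqref{eq:avg}, with $|v|\le1$ and $v=0$ off $D$. Given $K\ge1$ and an integer $I\ge0$, put
\[\chi_j=e^{-S_j/K},\quad\chi=e^{-S/K},\quad\theta_i=\min\{1,(Kr_i^b)^\kappa\},\quad\Theta(t)=te^{-t/6}.\]
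There is a function $V$, vanishing off $D$ and bounded both by $1$ and by a multiple of the maximal function of $v$, such that $\|V\|_{C^{2a}}\lesssim r_I^{-2a}+K^{2a/b}$ and $\nabla V=\chi\nabla v+v\nabla\chi_I+Z$. For every measurable set $G$,
\begin{equation}\label{eq:Z}
\int_G|\sigma||Z|\lesssim\sum_{i>I}\Big(\theta_i+\frac{r_i}{r_I}\Big)\int_{G+B_1}g_i\,\Theta(S_{i-1}/K).
\end{equation}
Let moreover $\vp\in C_c^\infty(B_R)$, and let $-\dv\sigma=f\in L^\infty$ in $B_R\cap D$. Then $\int\sigma\cdot\nabla(\vp V)=\int f\vp V$. For every $h\in L^1_{loc}$ one has $|\int h\vp V|\le C_\vp\|h\|^*_{B_R\cap D}(r_I^{-2a}+K^{2a/b})$.
\end{lemma}

\begin{proof}
Let $v_j=\eta_{r_j}*(v\one_{\{\dist(\cdot,D^c)>2r_j\}})$. If $\dist(x,D^c)\le3r_j$, then $v$ vanishes on a fixed portion of $B(x,8r_j)$, so its mean there is bounded by its mean oscillation. Therefore, at every point,
\[|v_{j+1}-v_j|+r_j|\nabla v_j|+r_j|\nabla v_{j+1}|\lesssim\min\{1,(r_j^bS_{j-1})^\kappa\}.\]
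Also $v_j\to v$ a.e., and $\nabla v_j\rightharpoonup\nabla v$ in $L^p_{loc}$ by Poincar\'e's inequality. With $\pi_i=\chi_{i-1}-\chi_i\ge0$ define
\[V=\chi_Iv_{I+1}+\sum_{l>I}\chi_l(v_{l+1}-v_l)=\sum_{i>I}\pi_iv_i+\chi v .\]
The second form gives the pointwise bounds. The $l$-th term of the first series is $O(\theta_le^{-S_l/2K})$, and its gradient is $O(\theta_l/r_l)$. Since $\theta_l\le K^{2a/b}r_l^{2a}$, the H\"older bound follows, for $V$ and for all partial sums.

We differentiate the first form, use $\nabla\chi_l=-\chi_l\nabla S_l/K$, and sum by parts. This gives the formula for $\nabla V$ with
\[Z=\sum_{i>I}\Big(\pi_i\nabla v_i-\frac{\nabla s_i}K\sum_{l\ge i}\chi_l(v_{l+1}-v_l)-\frac{\nabla S_I}K\,\pi_i(v_i-v)\Big).\]
The inner sum is at most $2\chi_i$ by summation by parts. It is also $O((Kr_i^b)^\kappa e^{-S_i/2K})$, estimating term by term. As $\pi_i\le\chi_{i-1}s_i/K$, we get
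\[|Z|\lesssim\sum_{i>I}\Big(\theta_i+\frac{r_i}{r_I}\Big)\frac{s_i}{Kr_i}\,e^{-S_{i-1}/2K}.\]
On a ball of radius $r_{i-1}$, the functions $s_i$ and $S_{i-1}$ differ from their central values by factors at most $e^2$ and $e$. So in the $i$-th term we may replace $|\sigma|$ by its average over such balls, and \eqref{eq:avg} gives \eqref{eq:Z}.

The partial sums of the first series are locally Lipschitz and vanish near $D^c$, so their products with $\vp$ are test functions. The bounds above hold for them too. Dominated convergence and the weak convergence of $\nabla v_j$ justify the differentiation and give the last two claims.
\end{proof}

We shall repeatedly use that $\int_0^\infty\Theta(t/K)\,dK/K\le6$ for all $t\ge0$.

\section{Approximate problems}\label{sec:appr}

Consider sets $D_k\in\Dc$ and $\Lambda$-pairs $(u_k,\sigma_k)$, where $u_k\in W^{1,p}_{loc}(\rn)$ has an envelope $g^k$ and $-\dv\sigma_k=f_k\in L^\infty$ in $D_k$. Assume that either $u_k=0$ off $D_k$ for all $k$, or $\dist(0,D_k^c)\to\infty$. We call the sequence \emph{controlled} if, for every $R$,
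\[
\limsup_k\Big(S_0^k(0)+\int_{B_R}|u_k|^{p-1}+\sum_{i>0}r_i^a\int_{B_R}g_i^k+\|f_k\|^*_{B_R\cap D_k}\Big)<\infty .
\]
Subsequences keep their original labels $k$.

\begin{proposition}[Compactness]\label{prop:comp}
A controlled sequence has a subsequence with the following properties.
\begin{itemize}
\item[(a)] $D_k^c\to D^c$ in the sense of Kuratowski, $u_k\to u$ a.e., and $\sigma_k\rightharpoonup\sigma$ in $L^1_{loc}$. The functions $|u_k|^{p-1}$ and $|\nabla u_k|^{p-1}$ are locally equi-integrable. Here $D\in\Dc$, $u=0$ off $D$, and $(u,\sigma)$ is a $\Lambda'$-pair. For every ball $B$ and $t\ge1$,
\[\|\nabla T_tu\|_{L^q(B)}\le C_Bt^{1/p},\qquad\limsup_k\int_B|\nabla u_k|^{p-1}\le C(p,\Lambda)\int_B|\nabla u|^{p-1}.\]
\item[(b)] If $\sigma_k=\A(x,\nabla u_k)$ for a fixed $\A$ satisfying $(\A1)$--$(\A3)$, then $\nabla u_k\to\nabla u$ a.e.
\item[(c)] Suppose that for some $\mu_k\in L^1_{loc}$ and every $R$,
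\[\limsup_k\Big(\frac1k\sum_{i>0}2^{-i/k}\int_{B_R}g_i^k+\int_{B_R}|\mu_k|+4^k\|f_k-\mu_k\|^*_{B_R\cap D_k}\Big)<\infty .\]
Then $\int_B|\nabla T_tu|^p\le C_Bt$ for $t\ge1$, and $-\dv\sigma=\mu$ in $D$, where $\mu$ is the vague limit of $\mu_k$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. Bounds.} Let $t\ge1$, and let $\vp\ge0$ be a cutoff equal to $1$ on $B$. Apply Lemma~\ref{lem:tr} with $I=0$ to $v=T_tu_k/t$, on $D_k$ in the first case and on $\rn$ in the second. We get
\begin{equation}\label{eq:test}
\frac1t\int_Be^{-S^k/K}|\nabla T_tu_k|^p\lesssim1+\Big|\int f_k\vp V\Big|+\int\vp|\sigma_k||Z|\lesssim K^{2a/b}.
\end{equation}
Also $|B\cap\{S^k>K\}|\lesssim1/K$. Apply H\"older's inequality on the dyadic level sets of $S^k$. Since $2aq/b<p-q$, we obtain $\|\nabla T_tu_k\|_{L^q(B)}\lesssim t^{1/p}$. By Sobolev's inequality,
\[|B\cap\{|u_k|>t\}|\lesssim t^{-q^*/p'},\qquad|B\cap\{|\nabla u_k|>\ell\}|\lesssim t^{-q^*/p'}+\ell^{-q}t^{q/p}.\]
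We optimize in $t$, and \eqref{eq:q} gives the equi-integrability. Rellich's theorem gives $u$. By the Arzel\`a--Ascoli theorem and the bound on the tails, $S^k$ converges in $L^1_{loc}$ along a subsequence.

Let $\nu_x$ be the Young measure of $(\nabla u_k,\sigma_k)$, in the variables $(\xi,\zeta)$, and let $\En(x)=\langle\nu_x,|\xi|^p\rangle$. By \eqref{eq:test} with $K=1$, $\En$ is finite a.e. The barycentre of $\nu_x$ is $(\nabla u,\sigma)(x)$.

Let $x\notin D$ and $r>0$. Passing to the limit in the exterior balls of $D_k$, we find in $B(x,r)\setminus D$ a ball of radius $c_\Omega r$ on which $u=0$ and $\nu=\delta_0$. So $D\in\Dc$, and by the density theorem $u=0$ and $\nu=\delta_0$ a.e.\ off $D$.

\emph{Step 2. The limit of the product.} Let $B\Subset D$ and $G=B\cap\{|u|<t,\ \En\le t\}$. Multiply $\nabla T_tu_k$ and $\sigma_k$ by the indicator of $G\cap\{|\nabla u_k|\le\ell_k\}$. If $\ell_k\to\infty$ slowly enough, the resulting fields have equi-integrable $p$-th and $p'$-th powers. They differ from $\one_G\nabla T_tu_k$ and $\one_G\sigma_k$ by $o(1)$ in $L^1$.

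For smooth $\phi$, the distributions $\dv(\phi\sigma_k)$ and $\operatorname{curl}(\phi\nabla T_tu_k)$ are bounded in $\|\cdot\|^*_B$, hence relatively compact in $W^{-1,1}(B)$. By equi-integrability the compactness persists for $\phi=\one_G$. The div--curl lemma applies, and letting $t\to\infty$ we find
\[\langle\nu_x,\zeta\cdot\xi\rangle=\sigma\cdot\nabla u\quad\text{a.e.}\]
Thus $|\nabla u|^p\le\En\le\Lambda\sigma\cdot\nabla u$ and $|\sigma|\le\Lambda\En^{1/p'}$. It follows that $(u,\sigma)$ is a $\Lambda'$-pair and $\En\lesssim|\nabla u|^p$, which completes (a). In case (b), the same identity gives $\langle\nu_x,(\A(x,\xi)-\A(x,\nabla u))\cdot(\xi-\nabla u)\rangle=0$. So $\nu_x$ is a Dirac mass.

\emph{Step 3. Proof of (c).} For $K\in[2^k,4^k]$ and large $k$ we have $\theta_i+r_i\lesssim2^{-i/k}$. Average \eqref{eq:Z} over this interval with respect to $dK/K$. We find $K_k$ for which $\int\vp|\sigma_k||Z|$ is bounded independently of $k$ and $t$. So is $\int f_k\vp V$, because $|V|\le1$ and $K_k^{2a/b}\le4^k$. Since $e^{-S^k/K_k}\to1$ locally in measure, the first inequality in \eqref{eq:test} yields $\int_{B\cap\{|u|<t\}}\En\lesssim t$. The equation passes to the limit directly.
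\end{proof}

\section{Renormalized solutions}\label{sec:ren}

The limits in Proposition~\ref{prop:comp}(c) are a priori only distributional solutions. We show that they are renormalized. For $p>2$, and when the truncations are already known to solve equations with uniformly bounded measures, a result of this kind is \cite[Proposition~7.1]{DKM}.

\begin{proposition}\label{prop:ren}
Let $D\in\Dc$, and let $(u,\sigma)$ be a $\Lambda'$-pair with $u=0$ off $D$ and $|u|^{p-1},\sigma\in L^1_{loc}(\rn)$. Assume that $\int_B|\nabla T_tu|^p\le C_Bt$ for all balls $B$ and $t\ge1$. Assume also that $-\dv\sigma=\mu$ in $D$, where $\mu$ is a measure on $D$ which is finite on bounded sets. Then:
\begin{itemize}
\item[(a)] $\int\sigma\cdot\nabla v=\int v\,d\mu_0$ for every $v\in W_0^{1,p}(D)\cap L^\infty$ which has bounded support and vanishes on some set $\{|u|>t\}$;
\item[(b)] $t^{-1}\one_{\{t<\pm u<2t\}}\,\sigma\cdot\nabla u\to\mu_s^\pm$ vaguely in $\rn$ as $t\to\infty$;
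\item[(c)] if $\mu\ge0$, then $u_-\in W^{1,p}_{loc}(\rn)$, and $-\dv(\one_{\{u<t\}}\sigma)\ge0$ in $D$ for every $t$.
\end{itemize}
\end{proposition}

\begin{proof}
By the energy bound, $u$ is finite quasieverywhere, and $|u|^s\in L^1_{loc}$ for $s<\frac{n(p-1)}{n-p}$.

\emph{Step 1. Proof of (a).} We may take $v\ge0$. We may also take $v$ compactly supported in $D\cap B$ for a ball $B$, by considering $\min\{v,\phi\}$ with $0\le\phi\in C_c^\infty(D)$ close to $v$. Fix $\vartheta$ with $p-1<\vartheta<(p-1)p^*/p$. Let $O_l$ be the open set of $x\in B$ such that
\[|B(x,r)\cap\{|u|\ge2^l\}|>2^{-l\vartheta}|B(x,r)|\quad\text{for some }r<1 .\]
Inequality \eqref{eq:cap}, applied to a cutoff of $2^{-l}T_{2^l}u$, gives $\capp(O_l)\lesssim2^{l(\vartheta p/p^*-(p-1))}$. This is summable. Let $G_m$ be the union of all $O_l$ with $l\ge m$ and of an open set of capacity less than $1/m$ carrying $\mu_s$. Choose $0\le z_m\le1$ equal to $1$ on $G_m$, with $z_m\to0$ in $W^{1,p}$.

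Let $\sigma^l=\sigma\one_{\{2^l\le|u|<2^{l+1}\}}$. For $l\ge m$ and $r<1$, H\"older's inequality gives
\[\int_{B\setminus G_m}|\sigma^l*\eta_r|^{p'}\lesssim2^{-l\vartheta/(p-1)}\int_{B+B_1}|\sigma^l|^{p'}\lesssim2^{l(1-\vartheta/(p-1))}.\]
This decays geometrically, so $\sigma*\eta_r\to\sigma$ in $L^{p'}(B\setminus G_m)$. The function $v_m=v(1-z_m)$ vanishes on $G_m$. Testing with $v_m*\eta_r$ and letting $r\to0$ gives $\int\sigma\cdot\nabla v_m=\int v_m\,d\mu_0$. Now let $m\to\infty$, using $\sigma\one_{\{|u|\le t\}}\in L^{p'}_{loc}$.

\emph{Step 2. An identity.} Let $m^\pm$ be the vague limits in (b) along some sequence. Let $h_t$ be the piecewise affine function equal to $1$ on $[-t,t]$ and to $0$ off $[-2t,2t]$. Taking $v=\psi(u)h_t(u)\vp$ in (a), we obtain
\begin{equation}\label{eq:ren}
\int\sigma\cdot\nabla(\psi(u)\vp)=\int\psi(u)\vp\,d\mu_0+\psi(+\infty)\int\vp\,dm^+-\psi(-\infty)\int\vp\,dm^- .
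\end{equation}
Here $\psi$ is Lipschitz, $\psi'$ has compact support, $\vp\in C^1_c(\rn)$, and either $\psi(0)=0$ or $\operatorname{supp}\vp\subset D$. The choice $\psi=1$ gives $m^+-m^-=\mu_s$ in $D$.

\emph{Step 3. A weak Harnack estimate.} For $T>0$ let
\[\lambda_T=\one_{\{T<|u|<T+1\}}\,\sigma\cdot\nabla u\,dx+\one_{\{|u|>T\}}|\mu_0| .\]
We claim that for every ball $B$ of radius $r$,
\begin{equation}\label{eq:WH}
|B\cap\{u\le T\}|\ge c|B|\quad\Longrightarrow\quad m^+(B)\le C(c)\,\lambda_T(3B).
\end{equation}
Take any $\delta>0$ with $\delta^{p-1}r^{n-p}>\lambda_T(3B)$. By Lebesgue's differentiation theorem there is $t\in(T,T+1)$ with
\[\limsup_{\epsilon\to0}\frac1\epsilon\int_{3B\cap\{t<u<t+\epsilon\}}\sigma\cdot\nabla u\le\delta^{p-1}r^{n-p}.\]
Put $w=(u-t)_++\delta$. Use $\psi(u)=\min\{1,(u-t)_+/\epsilon\}F(w)$ in \eqref{eq:ren} and let $\epsilon\to0$. For cutoffs $0\le\vp\le1$ supported in $3B$ we get
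\begin{equation}\label{eq:F}
\Big|\int_{\{u>t\}}\sigma\cdot\nabla(F(w)\vp^p)-F(+\infty)\int\vp^p\,dm^+\Big|\le2\delta^{p-1}r^{n-p}\sup_{[\delta,\infty)}|F| .
\end{equation}
Take $F(w)=\min\{w,R\}^{-s}$ with $0<s\le p-1$, and let $R\to\infty$. Since $w\ge\delta$, Young's inequality gives
\[\int\vp^p|\nabla w|^pw^{-1-s}\lesssim s^{-p}\Big(\int w^{p-1-s}|\nabla\vp|^p+r^{-p}\int_Bw^{p-1-s}\Big).\]
These are the usual Caccioppoli inequalities for a positive supersolution. For $s=p-1$ they give $\fint_{2B}\log(w/\delta)\lesssim1$, because $w=\delta$ on a fixed portion of $B$. For $s<p-1$, Moser's iteration gives reverse H\"older inequalities between $B$ and $2B$ for the exponents below $\frac{n(p-1)}{n-p}$. The Bombieri--Giusti lemma \cite[Lemma~2.2.6]{SC} then yields $\fint_{\frac32B}w^\beta\lesssim\delta^\beta$ for each such exponent $\beta$. For small $s$, H\"older's inequality gives
\[\int_{\frac54B}|\nabla w|^{p-1}\le\Big(\int_{\frac54B}|\nabla w|^pw^{-1-s}\Big)^{1/p'}\Big(\int_{\frac54B}w^{(1+s)(p-1)}\Big)^{1/p}\lesssim\delta^{p-1}r^{n-p+1}.\]
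Now \eqref{eq:F} with $F=1$ proves \eqref{eq:WH}. The same argument applies to $-u$ and $m^-$.

\emph{Step 4. Proof of (b).} Let $m$ equal $\min\{m^+,m^-\}$ on $D$ and $m^++m^-$ off $D$. In any ball $B$, one of the sets $\{u\le T\}$ and $\{u\ge-T\}$ has at least half of the measure. If $B$ meets $D^c$, both fill a fixed portion of $2B$. Hence $m(B)\lesssim\lambda_T(6B)$ for all balls. Averaging over the centres and letting the radius tend to zero gives $m\le C\lambda_T$. So $m$ is carried by $\{T<|u|<\infty\}$ for every $T$, which forces $m=0$. Together with Step~2 this proves (b).

\emph{Step 5. Proof of (c).} Now $m^-=0$. The choice $\psi(u)=\min\{1,(t-u)_+/\epsilon\}$ in \eqref{eq:ren} gives the second claim. The choice $\psi(u)=-T_t(u_-)$ gives
\[\int\vp|\nabla T_tu_-|^p\lesssim\int|\sigma||\nabla\vp|\,T_tu_-\qquad(\vp\ge0).\]
We iterate this inequality, as in \cite[Lemma~8]{H}. Suppose that $\int_B|\nabla T_tu_-|^p\le C_Bt^\beta$ on all balls, for some $0<\beta\le1$. By the inequalities of Sobolev and H\"older,
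\[\int_{B\cap\{t<u_-<2t\}}|\sigma|\le C_Bt^{\beta'-1},\qquad\beta'=\beta-\frac{(p-\beta)(p^*-p)}{p^2}.\]
Summing over dyadic levels, we may replace $\beta$ by any number greater than $\max\{\beta',0\}$. If $\beta'<0$, the energy is bounded. This happens after finitely many steps.
\end{proof}

\section{Approximable solutions}\label{sec:sola}

In this section $u\in W_0^{1,p}(\Omega)$, $(u,\sigma)$ is a $\Lambda$-pair, and $-\dv\sigma=f$ in $\Omega$, where $f\in L^\infty\cap B^{-\alpha}_{1,\infty}$ and $d=d(f)$. For an envelope $g$ of $u$ and an integer $J\ge1$, put
\[P_j=r_j^{b-p}S_j,\qquad Y_j=\sum_{l\ge1}\big(2^{-al}+J^{-1}2^{-l/J}\big)\,\omega_{r_j}*g_{j+l}.\]
The sum of the coefficients is bounded independently of $J$. For $M\ge1$ we call $(x,j)$ \emph{$(M,J)$-good} if $Y_j(x)<MP_j(x)$.

The \emph{rescaling} at such a pair consists in composing with $y\mapsto x+r_jy$ and normalizing. With $P=P_j(x)$,
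\[\hat u=\frac u{(r_j^pP)^{1/(p-1)}},\quad\hat\sigma=\frac\sigma{r_jP},\quad\hat f=\frac fP,\quad\hat g_i=\frac{g_{i+j}}P,\quad\hat d_i=\frac{d_{i+j}}P .\]
The equation holds in $\hat\Omega=(\Omega-x)/r_j$, the sequence $\hat g$ is an envelope of $\hat u$, and $\hat S_0(0)=1$. If $g\ge Ld$, then \eqref{eq:pair} with $s=a$ gives
\begin{equation}\label{eq:fhat}
|\langle\hat f,W\rangle|\le C_RML^{-1}\|W\|_{C^a}\qquad\text{for }W\in C_c^\infty(B_R).
\end{equation}

Consider a sequence of such rescalings. They satisfy $\hat E(0,r_i)\le r_i^b$ for $i\le0$. If $\dist(0,\hat\Omega^c)$ stays bounded, then $|\hat u|^{p-1}$ is bounded in $L^1_{loc}$, since $\hat u$ vanishes on a fixed portion of every large ball. If the distance tends to infinity, the same is true after subtracting constants. We always pass to a subsequence of one of these two kinds, and subtract the constants in the second case.

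\begin{lemma}[Decay]\label{lem:decay}
There is an integer $l\ge1$ such that for every $M$ there is $J$ with the following property. If $g\ge4^Jd$ and $(x,j)$ is $(M,J)$-good, then $E(x,r_{j+l})\le\frac18r_{j+l}^bS_j(x)$.
\end{lemma}

\begin{proof}
Fix $l$ and $M$, and suppose that there is a counterexample for each $J=k$. The rescaled counterexamples form a controlled sequence. By goodness and \eqref{eq:fhat}, Proposition~\ref{prop:comp}(c) applies with $\mu_k=0$. Let $U$ be the limit. Proposition~\ref{prop:ren}(c), applied to $\pm U$, shows that $U\in W^{1,p}_{loc}(\rn)$. Also $\inf_c\fint_{B_1}|U-c|^{p-1}\le1$. Now \eqref{eq:DG}, Poincar\'e's inequality and Proposition~\ref{prop:comp}(a) give
\[\tfrac18r_l^b\le\limsup_k\hat E_k(0,r_l)\le Cr_l^{2b},\]
with $C$ independent of $M$ and $l$. This is false once $l$ is large.
\end{proof}

\begin{proposition}[Basic a priori estimate]\label{prop:env}
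There is $\alpha_0\in(0,a/2]$ such that, for $0\le\alpha\le\alpha_0$, the function $u$ has an envelope with $\|g\|_\alpha\lesssim\|f\|_{B^{-\alpha}_{1,\infty}}$.
\end{proposition}

\begin{proof}
By \eqref{eq:DG}, $E(x,r)\le C_ur^b$ for $r\le1$. Moreover $E(x,r)\le C_ur^{p-1-n}$ for $r\ge1$, and $E(x,r)=0$ if $B(x,r)$ misses $\Omega$. So a multiple of the sequence equal to $r_i^{-1}\omega_{r_i}$ for $i\le0$, and to $0$ for $i>0$, is an envelope. Hence the infimum $X$ of the norms of all envelopes is finite.

Let $l$ and $J=J(M)$ be as in Lemma~\ref{lem:decay}, and put $\alpha_0=\frac12\min\{a,1/J\}$. Take any envelope, add $4^Jd$ to it, and call the result $g$. If $(x,j)$ is not good, then
\[E(x,r_{j+l})\le2^{nl}E(x,r_j)\le2^{nl}r_j^pY_j(x)/M .\]
Together with Lemma~\ref{lem:decay}, this shows that
\[g_i'=\tfrac18g_i+2^{(n+p)l}M^{-1}Y_{i-l}\]
is again an envelope. For $\alpha\le\alpha_0$ we have $\|(Y_{i-l})_i\|_\alpha\le C\|g\|_\alpha$, with $C$ independent of $J$. We fix $M$ so large that $\|g'\|_\alpha\le\frac14\|g\|_\alpha$. Then $X\le\frac14(X+4^J\|d\|_\alpha)$, and the claim follows.
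\end{proof}

\begin{proposition}[Marcinkiewicz estimates]\label{prop:Mar}
For $0\le\alpha\le\alpha_0$, the function $u$ satisfies the estimate of Theorem~\ref{theo:main}(ii) with right-hand side $C\|f\|_{B^{-\alpha}_{1,\infty}}$.
\end{proposition}

\begin{proof}
The notion of a pair is homogeneous, so we may assume $\|g\|_\alpha+\|d\|_\alpha\le1$. Let $\rho=r_j\le1$. We replace $u$ by $\rho^{\frac{n-p+\alpha}{p-1}}u(\rho\,\cdot)$ and $g_i$ by $\rho^{n+\alpha}g_{i+j}(\rho\,\cdot)$, and transform $\sigma,f,d$ accordingly. This preserves the equation, the envelope property and the normalization. Since $\Omega$ is bounded, it suffices to show for the new function that
\[|\{|u|>C\}|\le C\qquad\text{and}\qquad|\{|\nabla u|>1\}|\le C,\]
with $C$ independent of $\rho$.

For $i\le0$ we have $S_i\lesssim r_i^{p-b-n}$, while $\int(S-S_0)\lesssim1$. Telescoping the optimal constants in $E(x,r_i)$, and using $p<n$, we get a.e.
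\[|u|\lesssim\sum_{i\in\Z}(r_i^bS_i)^{\frac1{p-1}}\lesssim1+(S-S_0)^{\frac1{p-1}}.\]
This proves the first bound. The resulting Marcinkiewicz estimate for $u$ is invariant under our scaling. Hence $v=T_Cu/C$ is bounded in $L^s(\rn)$ for a fixed large $s<\infty$.

Apply Lemma~\ref{lem:tr} with $K=1$ and $I=0$, and test with $V$. We have
\[\int|\sigma||Z|\lesssim\sum_{i>0}r_i^{2a-\alpha},\qquad\int|\sigma||\nabla\chi_0|\lesssim\sum_{i\le0}\int S_ig_i\lesssim\sum_{i\le0}r_i^{p-b-n}.\]
By \eqref{eq:pair} and the maximal theorem,
\[\Big|\int fV\Big|\lesssim\sum_{i\le0}r_i^{-n/s}\|v\|_{L^s}+\sum_{i>0}r_i^{2a-\alpha}.\]
All these sums converge, so $\int e^{-S}|\nabla T_Cu|^p\lesssim1$. Outside a set of bounded measure we have $|u|<C$ and $S\le C$, which gives the second bound.
\end{proof}

\begin{proposition}[Existence]\label{prop:ex}
Parts (i) and (ii) of Theorem~\ref{theo:main} hold. Along the subsequence, $\nabla u_k\to\nabla u$ a.e. Moreover $\|\nabla T_tu\|_{L^q}\lesssim t^{1/p}$ for $t\ge1$.
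\end{proposition}

\begin{proof}
By Proposition~\ref{prop:env} and \eqref{eq:pair}, the $u_k$ form a controlled sequence with $D_k=\Omega$. Apply Proposition~\ref{prop:comp}(a),(b), Vitali's convergence theorem, and Proposition~\ref{prop:Mar}.
\end{proof}

\begin{remark}\label{rem:closed}
A diagonal argument extends this compactness to a sequence of approximable solutions, provided that their data converge to $f$ in $\mathcal D'(\Omega)$ and their approximating sequences have a common bound. The limit is an approximable solution with datum $f$. By mollification, a weak solution of the $p$-Laplace problem with datum in $W^{-1,p'}(\rn)\cap B^0_{1,\infty}$ is approximable.
\end{remark}

\section{Uniqueness in problems with sublogarithmic data}\label{sec:uniq}

From now on $\A=\A_p$ and $\alpha=0$. Let $D$ be bounded, and let $u$ have truncations in $W_0^{1,p}(D)$ with linearly growing energy. Then properties (a) and (b) of Proposition~\ref{prop:ren} say that $u$ is a renormalized solution of the Dirichlet problem, see \cite[Definition~2.21 and Theorem~2.33]{DMOP}. We use the following result of Hara \cite[Theorem~1]{H}; for $p>2$ see also \cite[Theorem~1]{DKM}.
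\begin{quote}
\emph{On a bounded open set, the problem $-\Delta_pu=\mu$ with zero boundary values has at most one renormalized solution for every finite measure $\mu$.}
\end{quote}

\begin{lemma}[Local Kato inequality]\label{lem:Kato}
Let $u,u'$ satisfy the hypotheses of Proposition~\ref{prop:ren} for the $p$-Laplacian, with the same $D$ and the same $\mu$ of one sign. Put $\tau=\A_p(\nabla u)-\A_p(\nabla u')$. Let $\psi$ be bounded and nondecreasing, with $\psi(0)=0$ unless $D=\rn$. Then, for every Lipschitz $\vp\ge0$ with compact support in $\rn$,
\[\int\psi(u-u')\,\tau\cdot\nabla\vp\le0 .\]
\end{lemma}

\begin{proof}
We may assume $\mu\ge0$. Since $\tau=0$ a.e.\ on each level set of $u-u'$, we may also assume that $\psi$ is Lipschitz.

By Proposition~\ref{prop:ren}(c), $u$ and $u'$ have $p$-superharmonic representatives in $D$. Let $2B\Subset D$, and choose $c$ with $u+c\ge0$ and $u'+c\ge0$ on $2B$. Let $U$ be the balayage of $u+c$ relative to $B$ in $2B$. It is $p$-superharmonic, equals $u+c$ in $B$, and is $p$-harmonic off $\overline B$. Its truncations lie in $W_0^{1,p}(2B)$ and have linearly growing energy; see \cite[Chapters~7,~8]{HKM} and \cite{KM}. Its Riesz measure $\lambda$ is finite and equals $\mu$ in $B$.

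Let $U_r\in W_0^{1,p}(2B)$ be the weak solution with datum $\lambda*\eta_r$. By Proposition~\ref{prop:ex}, subsequences of $U_r$ converge a.e., with fluxes converging in $L^1$. By Proposition~\ref{prop:ren}, both $U$ and these limits are renormalized solutions with datum $\lambda$. So every limit is $U$. Construct $U'_r$ in the same way from $u'$. If $\operatorname{supp}\vp\subset B$ and $r$ is small, the two data agree on $\operatorname{supp}\vp$. Test with $\psi(U_r-U_r')\vp$ and let $r\to0$. With a partition of unity, this proves the claim when $\operatorname{supp}\vp\subset D$.

In general, take $z\in C_c^\infty(D)$ with $0\le z\le1$, and put $\tilde\vp=(1-z)\vp$. Use $\psi(u-u')h_t(u)h_t(u')\tilde\vp$ in Proposition~\ref{prop:ren}(a) for both functions, and subtract. The term containing $\psi'$ is nonnegative. We estimate the terms containing $h_t'$ by H\"older's inequality and Proposition~\ref{prop:ren}(b). As $t\to\infty$ we obtain
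\[\int\psi(u-u')\,\tau\cdot\nabla\tilde\vp\le C\Big(\int\tilde\vp\,d|\mu_s|\Big)^{1/p},\]
with $C$ independent of $z$. Add the inequality for $z\vp$, and let $z$ increase to $\one_D$.
\end{proof}

\begin{lemma}\label{lem:aKato}
For all $M\ge1$ and $\delta>0$ there is $J$ with the following property. Let $f\in B^0_{1,\infty}$. Let $u,u'\in W_0^{1,p}(\Omega)$ be weak solutions with bounded data $f_1,f_2$ and a common envelope $g\ge d(f)$. Let $(x,j)$ be $(M,J)$-good. Suppose that the rescalings at $(x,j)$ satisfy
\[\|\hat f-\mu\|^*_{B_J}\le4^{-J},\qquad\|\hat f_i-\hat f\|^*_{B_J\cap\hat\Omega}\le4^{-J}\quad(i=1,2)\]
for some $\mu\in L^1_{loc}$ of one sign. Then, for every $1$-Lipschitz $\vp\ge0$ supported in $\overline B_1$,
\[\int\tanh\big((u-u')(x+r_jy)\big)\,(\hat\sigma-\hat\sigma')\cdot\nabla\vp\,dy\le\delta .\]
\end{lemma}

\begin{proof}
Take counterexamples with $J=k\to\infty$. By \eqref{eq:fhat} and their sign, the $\mu_k$ are bounded in $L^1_{loc}$. So all parts of Proposition~\ref{prop:comp} apply to both rescaled sequences, with the same $D$ and $\mu$. In particular the fluxes converge in $L^1_{loc}$.

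The first factor of the integrand is $\psi_k(\hat u_k-\hat u_k')$, where $\psi_k$ is nondecreasing and $|\psi_k|\le1$. We have $\psi_k(0)=0$ unless constants were subtracted, and in that case $D=\rn$. By Helly's theorem, a subsequence of $\psi_k$ converges pointwise to some $\psi$. The jumps of $\psi$ do not matter, because the limit fluxes agree a.e.\ on each level set of the difference of the limits. Along a further subsequence, $\vp_k$ converges weakly-$*$ in $W^{1,\infty}$. The limit inequality contradicts Lemma~\ref{lem:Kato}.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:uniq}
If $f$ is sublogarithmic, any two approximable solutions $u,u'$ coincide.
\end{proposition}

\begin{proof}
Let $u_k,u_k'$, with data $f_k,f_k'$, converge to $u,u'$ as in Proposition~\ref{prop:ex}. By \eqref{eq:pair}, the functionals $f_k-f$ are equicontinuous on $C_c^\infty(\Omega)$ for the $C^a$ norm. Bounded sets of $C^{2a}$ are totally bounded in $C^a$. Hence $\|f_k-f\|^*_\Omega\to0$, and likewise for $f_k'$. Fix $M$ and $\delta$, and take $J$ from Lemma~\ref{lem:aKato}. The implicit constants below do not depend on $M,\delta,J$.

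\emph{Step 1. The datum has locally one sign at most scales.} Put $H_j=f*\eta_{r_j}$ and $N_j=\|H_j\|_{L^1}$. Let $m\ge1$. By the choice of $\eta$, we have $H_{j-m}=Q_j*H_{j+m}$ for a probability density $Q_j$, which is at least $c_mr_j^{-n}$ on $B(0,r_{j-m}/4)$. So $N_j$ is nondecreasing. The function
\[\Gamma_j=\min\{Q_j*H_{j+m}^+,\ Q_j*H_{j+m}^-\}\]
has integral $\frac12(N_{j+m}-N_{j-m})$. Therefore
\begin{equation}\label{eq:Gamma}
\sum_{0\le j<I}\|\Gamma_j\|_{L^1}\le mN_{I+m}.
\end{equation}

For each $k$, let $g$ be the sum of $d(f)$ and of the envelopes of $u_k$ and $u_k'$ from Proposition~\ref{prop:env}, with $\omega$ added to $g_0$. Then $\|g\|_0\lesssim1$, $\|Y_j\|_{L^1}\lesssim1$, and $S_0\ge\omega$. At a good pair, \eqref{eq:fhat} gives $\|\hat f-\hat f*\eta_{r_m}\|^*_{B_J}\le C_JMr_m^a$. Fix $m$ so that this is at most $4^{-J}/2$ and $2^m\ge4J$.

Call $(x,j)$ \emph{typical} if it is good and $M'\Gamma_j(x)\le P_j(x)$. At a typical pair, the positive or the negative part of $\hat f*\eta_{r_m}$ has mass at most $1/(c_mM')$ in $B_J$. We fix $M'$ so large that the first hypothesis of Lemma~\ref{lem:aKato} holds at all typical pairs.

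\emph{Step 2. The test function.} Let $N$ be a large integer, $I=\lceil2N/b\rceil$, and $K\in[2^N,4^N]$. Apply Lemma~\ref{lem:tr} to
\[v=\tanh(u_k-u_k'),\qquad\tau=\A_p(\nabla u_k)-\A_p(\nabla u_k').\]
Choose $k=k(N)\ge N$ so large that $|\int(f_k-f_k')V|\le1/N$ for all these $K$. We also require the second hypothesis of Lemma~\ref{lem:aKato} for all $x\in B_2$ and $0\le j<I$; this is possible since $S_j\ge\omega$. As $\chi_I=\chi_0-\sum_{i=1}^I\pi_i$, testing with $V$ gives
\begin{equation}\label{eq:U}
\int\chi\,\tau\cdot\nabla v\le\frac1N+\int|\tau|\big(|Z|+|\nabla\chi_0|\big)+\sum_{i=1}^I\int v\,\tau\cdot\nabla\pi_i .
\end{equation}
We average this inequality over $K\in[2^N,4^N]$ with respect to $dK/K$. For $i>I$ we have $\theta_i\le(r_i/r_I)^{b\kappa}$, and $|\nabla\chi_0|\lesssim2^{-N}$. By \eqref{eq:Z}, the middle term has average $O(1/N)$.

\emph{Step 3. The last sum.} Let $1\le i\le I$ and $j=i-1$. Write $\pi_i=\int\vp_x\,dx$ with $\vp_x=\pi_i\,\eta_{r_j}(\cdot-x)\ge0$. Only $x\in B_2$ contribute. From $\pi_i=\chi_j(1-e^{-s_i/K})$ we get
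\[\|\nabla\vp_x\|_{L^\infty}\lesssim r_j^{-n-1}\min\{1,s_i(x)/K\}\,e^{-S_j(x)/6K}.\]
We use Lemma~\ref{lem:aKato} at typical pairs and \eqref{eq:avg} at the others. This gives
\[\int v\,\tau\cdot\nabla\vp_x\lesssim\delta_x\,P_j(x)\min\{1,s_i(x)/K\}\,e^{-S_j(x)/6K},\]
where $\delta_x=\delta$ if $(x,j)$ is typical, and $\delta_x=1$ otherwise.

Note that $P_js_i\le g_iS_j$. At typical pairs we use $\min\{1,t\}\le t$. At the others we use $\min\{1,t\}\le\sqrt t$ and $P_j\le Y_j/M+M'\Gamma_j$. Integrating in $K$ and $x$, we find
\[\int_{2^N}^{4^N}\Big(\int v\,\tau\cdot\nabla\pi_i\Big)\frac{dK}K\lesssim\delta\int g_i+\int g_i^{1/2}\Big(\frac{Y_j}M+M'\Gamma_j\Big)^{1/2}.\]
Sum over $i$, and use the Cauchy--Schwarz inequality and \eqref{eq:Gamma}. It follows that for some $K\in[2^N,4^N]$,
\[\int\chi\,\tau\cdot\nabla v\lesssim\frac1N+\delta+M^{-1/2}+\Big(\frac{M'mN_{I+m}}I\Big)^{1/2}.\]

\emph{Step 4. Conclusion.} By \eqref{eq:sublog} and the monotonicity of $N_j$, the last term tends to zero along a sequence $N\to\infty$. Since $K\ge2^N$, we have $\chi\to1$ in measure on $\Omega$. Fatou's lemma gives
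\[\int_\Omega\tanh'(u-u')\big(\A_p(\nabla u)-\A_p(\nabla u')\big)\cdot(\nabla u-\nabla u')\lesssim\delta+M^{-1/2}.\]
As $\delta$ and $M$ are arbitrary, $\nabla u=\nabla u'$ a.e. Consequently, for $t>1$,
\[\int|\nabla T_1(T_tu-T_tu')|\le\int_{\{t-1<|u|<t\}}|\nabla u|+\int_{\{t-1<|u'|<t\}}|\nabla u'| .\]
Since $\int(|\nabla T_tu|+|\nabla T_tu'|)\lesssim t^{1/p}$, the right-hand side tends to zero along a sequence $t\to\infty$. Poincar\'e's inequality gives $u=u'$.
\end{proof}

\section{Non-uniqueness at the logarithmic threshold}\label{sec:non}

Let $p\ne2$. After a translation and a dilation, $B_4\subset\Omega$. Put $\gamma=\frac{n-p}{p-1}$, so that $(p-1)(\gamma+1)=n-1$. For $x=(x',x_n)$ write
\[\vr=|x'|,\qquad y=|x_n|,\qquad\theta=y/\vr,\qquad s=\log(2e\,\theta\vr^{-\ve}).\]
Define
\[U=\theta(1-\theta)_+(\sin Ns)_+,\qquad u_*=\vr^{-\gamma}U^k,\]
with value $0$ where $y\vr=0$. We first choose a large integer $k$, then a small $\ve>0$, and then a large $N\in2\pi\mathbb N$. With $R_l=e^{-l/\ve}$ we have
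\begin{equation}\label{eq:self}
s(R_lx)=s(x)+l,\qquad u_*(R_lx)=R_l^{-\gamma}u_*(x)\qquad(l\in\Z).
\end{equation}
Let $\zeta\in C_c^\infty(B_3)$ equal $1$ on $B_2$. Put
\[u=\zeta u_*,\qquad u_j=(\zeta-\zeta(2^j\cdot))u_*,\qquad f=-\Delta_pu,\qquad f_j=-\Delta_pu_j .\]

\begin{lemma}\label{lem:datum}
The $f_j$ are bounded in $B^0_{1,\infty}$ and converge to $f$ in distributions. Moreover $|f|\lesssim|x|^{-n}$ in $B_2\setminus\{0\}$. In particular $f\in B^0_{1,\infty}$, and $u$ is an approximable solution.
\end{lemma}

\begin{proof}
Consider a fixed annulus. On $\{U>0\}$ we have $|D^lU|\lesssim\theta^{1-l}\le U^{1-l}$ for $l\ge1$. So $|D^lu_*|\lesssim U^{k-l}$, and $u_*$ is of class $C^{k-1}$.

The curves on which $s$ and $x'/\vr$ are constant have bounded slope in $\{\theta<1\}$. Along them,
\[\frac{d\log u_*}{d\log\vr}\le-\gamma+k\ve\le-\frac\gamma2 .\]
Hence $|\nabla u_*|\gtrsim U^k$. The derivatives of $\A_p(\nabla u_*)$ of order at most two are therefore $O(U^{k(p-1)-p-4})$. For large $k$ this field is of class $C^2$ off the origin. By \eqref{eq:self},
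\[|D^l\A_p(\nabla u_*)|\lesssim|x|^{1-n-l}\qquad(l\le2).\]

In the two cutoff zones we only need the flux to lie in $W^{1,1}$, with a scale invariant bound. This is clear for $p>2$. For $p<2$ we use \cite[Lemma~1]{CJS}: if $h\ge0$ is of class $C^m$ on a compact interval, then $h^{1/m}$ is absolutely continuous, with $W^{1,1}$ norm controlled by $\|h\|_{C^m}$. Apply this on coordinate lines to $h=(\partial_iu_j)^2$, with $m\ge\frac2{p-1}$. It bounds the integral of $\sum_i|\partial_iu_j|^{p-2}|\nabla\partial_iu_j|$, which dominates the derivative of the flux.

Now split $\A_p(\nabla u_j)$ by a dyadic partition of unity, and take divergences. The $l$-th piece of $f_j$ has mean zero, bounded $L^1$ norm, and support in $B_{Cr_l}$. For all but boundedly many pieces, the gradient has $L^1$ norm $O(2^l)$. The image of such a piece under $\Delta_i$ has $L^1$ norm $O(2^{-|i-l|})$. Summing over $l$ gives the Besov bound. Finally, the fluxes converge in $L^1$, and Remark~\ref{rem:closed} applies.
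\end{proof}

Put $\Phi(x,t)=(|\nabla u_*(x)|+t)^{p-2}t^2$. For $\tau=\A_p(\nabla u_*+\xi)-\A_p(\nabla u_*)$, both $\tau\cdot\xi$ and $|\tau||\xi|$ are comparable to $\Phi(x,|\xi|)$, with constants depending only on $p$. The next lemma says that small perturbations hardly cross the layer
\[L=\{0<s<1,\ \vr<1\}.\]
On $L$ we have $\theta\le\frac12$, $\theta\approx\vr^\ve$ and $|\nabla s|\lesssim1/y$.

\begin{lemma}\label{lem:layer}
For every $\beta>0$ one can choose $N$, a number $\En_*>0$, and a Lipschitz function $\vp:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with the following property. If $0\le z\in W^{1,p}_{loc}(\rn\setminus\{0\})$ vanishes for $\vr\ge1$ and $\En:=\int_L\Phi(x,|\nabla z|)\le\En_*$, then
\[\int_L\Phi\big(x,z|\nabla(\vp\circ s)|\big)\le\beta\En .\]
\end{lemma}

\begin{proof}
Let $\lambda=N\vr^{-\gamma-1+\ve(k-1)}$. Until further notice, constants do not depend on the large number $N$. On $L$ we have $|\nabla u_*|\lesssim\lambda$. Further, $\nabla u_*=0$ on the \emph{flat} set $\{\sin Ns\le0\}$, and $|\nabla u_*|\gtrsim\lambda$ on the \emph{steep} set $\{\sin Ns\ge\frac12,\ \cos Ns\ge\frac12\}$.

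Let $\Phi_-\le\Phi_+$ be the smaller and the larger of the convex functions $t^p$ and $(\lambda+t)^{p-2}t^2$. Then
\begin{equation}\label{eq:ratio}
\Phi_-\lesssim\Phi\lesssim\Phi_+,\qquad\Phi_-(t)\le(t/\lambda)^{|p-2|}\,\Phi_+(t).
\end{equation}
If $p>2$, let $L_+$ be the steep part of $L$ and $L_-$ the flat part. If $p<2$, exchange them. In both cases $\Phi\approx\Phi_\pm$ on $L_\pm$. Each of these sets fills a fixed portion of every period in $s$. So we can choose $\vp$ with $|\vp'|\lesssim1$ such that $\vp\circ s$ varies only on $L_-$.

For fixed $x'$, one period is an interval of length comparable to $y/N$. We bound $z$ on it by its mean over the part in $L_+$ plus the integral of $|\partial_nz|$. Jensen's inequality then gives
\begin{equation}\label{eq:period}
\int_L\Phi\big(x,z|\nabla(\vp\circ s)|\big)\lesssim\int_L\Phi_-(z/y)\lesssim\frac\En N+\int_{L_+}\Phi_-(z/y).
\end{equation}
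Fix $N$ so that the first term contributes at most $\beta\En/2$. From now on constants may depend on $N$.

In the variables $(\vr,s,x'/\vr)$, the volume element is comparable to $\vr^{n-1+\ve}$. Here $n-1+\ve>p-1$. For $p>2$, the weight $\lambda^{p-2}\vr^{n-1+\ve}$ is a power of $\vr$ with exponent at least $\gamma+1>1$. Hardy's inequality along the curves $s=\text{const}$, on which $z$ vanishes at $\vr=1$, therefore gives
\begin{equation}\label{eq:Hardy}
\int_{L_+}\Phi_+(z/\vr)\lesssim\int_{L_+}\Phi_+(|\nabla z|)\lesssim\En .
\end{equation}
Recall that $\Phi_+(t)\ge t^p$. After stretching $x_n$ by $R^{-\ve}$, the components of $L_+\cap\{R<\vr<2R\}$ become dilates of fixed Lipschitz domains. So Sobolev's inequality and \eqref{eq:Hardy} give
\begin{equation}\label{eq:Sob}
\int_{L_+\cap\{R<\vr<2R\}}z^{p^*}\lesssim(R^{-\ve}\En)^{p^*/p}\qquad(R\le\tfrac12).
\end{equation}

Fix $\gamma_1\in(\frac{n-p}p,\gamma)$, independently of $\ve$, and let $\vartheta>0$. Where $z\le\vartheta\vr^{-\gamma_1}$, inequality \eqref{eq:ratio} gives, for small $\ve$,
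\[\Phi_-(z/y)\lesssim\vr^{-\ve\max\{p,2\}}\big(\vartheta\vr^{\gamma-\gamma_1-\ve(k-1)}\big)^{|p-2|}\Phi_+(z/\vr)\le\vartheta^{|p-2|}\Phi_+(z/\vr).\]
Elsewhere,
\[\Phi_-(z/y)\le(z/y)^p\lesssim\vartheta^{p-p^*}z^{p^*}\vr^{\gamma_1(p^*-p)-p-\ve p}.\]
Since $\gamma_1(p^*-p)>p$, for small $\ve$ we can sum \eqref{eq:Sob} with this weight over dyadic $R$. Altogether,
\[\int_{L_+}\Phi_-(z/y)\lesssim\vartheta^{|p-2|}\En+\vartheta^{p-p^*}\En^{p^*/p}.\]
Insert this in \eqref{eq:period}, and choose first $\vartheta$ and then $\En_*$ small.
\end{proof}

\begin{proposition}[Non-uniqueness]\label{prop:non}
For a suitable $N$, the datum $f$ has an approximable solution $v\ne u$. It is $O(|x|^{-\gamma})$ and is a local weak solution in $\Omega\setminus\{0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1. A source and a sink.} For $0<\delta\le1$ and $0<\rho\le\frac14$ let
\[h_\rho=\delta\big(\eta_{\rho/10}(\cdot-\rho e_n)-\eta_{\rho/10}(\cdot+\rho e_n)\big).\]
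Let $u_j+w_j\in W_0^{1,p}(\Omega)$ be the weak solution with datum $f_j+h_\rho$. These data are bounded in $B^0_{1,\infty}$, uniformly in $j,\rho,\delta$. By Remark~\ref{rem:closed}, a subsequence converges, together with the gradients, to an approximable solution $v_\rho=u+w$ with datum $f+h_\rho$.

Let $j$ be large and $\rho/2\le|x|\le1$. On $B(x,|x|/4)$ the datum is $O(|x|^{-n})$. Theorem~\ref{theo:main}(ii) and the local boundedness estimate give $|w_j(x)|\le C_1|x|^{-\gamma}$, with $C_1$ independent of $j,\rho,\delta$. In $B_{\rho/2}$ and in $\Omega\setminus B_1$ we use the comparison principle. Thus $w$ is bounded, and
\begin{equation}\label{eq:crude}
|w|\le t_l:=C_1R_l^{-\gamma}\quad\text{outside }B_{R_l},\qquad l=0,1,\dots
\end{equation}
Test the difference of the equations with $T_tw_j$. By Fatou's lemma,
\begin{equation}\label{eq:level}
\int_{B_2\cap\{|w|\le t\}}\Phi(x,|\nabla w|)\le C\delta t\qquad(t>0).
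\end{equation}
In particular $w\in W^{1,p}_{loc}(B_2\setminus\{0\})$.

The field $\tau_\rho=\A_p(\nabla v_\rho)-\A_p(\nabla u)$ satisfies $-\dv\tau_\rho=h_\rho$. We may test this equation with any bounded function of finite $\Phi$-energy supported in $\overline B_1$. Indeed, the origin can be cut out, because
\[\int_{B_{2r}\setminus B_r}\Phi(x,1/r)\lesssim r^{n-p}+r^\gamma\to0 .\]

\emph{Step 2. The energy behind the layers.} Put
\[a_l=R_l^\gamma\int_{\{s<l,\ |w|>t_l\}}\Phi(x,|\nabla w|),\qquad\En_l=R_l^\gamma\int_{\{s<l+1,\ |w|>t_l\}}\Phi(x,|\nabla w|).\]
By \eqref{eq:level}, $\En_l\le e^{\gamma/\ve}(a_{l+1}+C_2\delta)$, with $C_2$ independent of $l,\rho,\delta$.

Let $z=(|w|-t_l)_+$. Test with $\operatorname{sign}(w)\,z\,\vp(s-l)^{\max\{p,2\}}$. By \eqref{eq:crude}, this function is supported in $\overline B_{R_l}\cap\{\theta\le\frac12\}$, where $h_\rho=0$. Young's inequality gives
\[a_l\le C(p)\,R_l^\gamma\int_{\{l<s<l+1\}}\Phi\big(x,z|\nabla(\vp(s-l))|\big).\]
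Apply Lemma~\ref{lem:layer} with $\beta=e^{-\gamma/\ve}/(2C(p))$ to $R_l^\gamma z(R_l\,\cdot)$; this choice fixes $N$. By \eqref{eq:self}, the energy of this function in $L$ is at most $\En_l$. Therefore
\[\En_l\le\En_*\quad\Longrightarrow\quad a_l\le\tfrac12(a_{l+1}+C_2\delta).\]
Fix $\delta$ with $2e^{\gamma/\ve}C_2\delta\le\En_*$. Since $w$ is bounded, $a_l=0$ for large $l$. Downward induction gives $a_l\le C_2\delta$ and $\En_l\le\En_*$ for all $l\ge0$. With \eqref{eq:level} we conclude that
\begin{equation}\label{eq:unif}
\int_{L\cap B_1}\Phi(x,|\nabla w|)\le C\quad\text{independently of }\rho .
\end{equation}

\emph{Step 3. The source survives.} Let $\phi=\zeta(4x)\min\{1,s_+\}\one_{\{x_n>0\}}$. This function is locally Lipschitz off the origin. It equals $1$ on the support of $h_\rho^+$ and $0$ on that of $h_\rho^-$. In $B_{1/2}$ its gradient is supported in $L$ and is $O(1/y)$. For small $\ve$,
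\[\int_L\Phi(x,1/y)\lesssim\int_0^1\big(\vr^{n-1-p(1+\ve)}+\vr^{\gamma-1-2\ve}\big)\,d\vr<\infty .\]
So $\phi$ is admissible, and $\int\tau_\rho\cdot\nabla\phi=\delta$. By \eqref{eq:unif} and Young's inequality, there is $r>0$, independent of $\rho$, such that $B_r$ contributes at most $\delta/2$. Thus $\|\tau_\rho\|_{L^1}\ge c>0$ for all $\rho$.

As $\rho\to0$, we have $h_\rho\to0$ in distributions. By Remark~\ref{rem:closed}, a subsequence of $v_\rho$ converges to an approximable solution $v$ with datum $f$, and the fluxes converge in $L^1$. Hence $\A_p(\nabla v)\ne\A_p(\nabla u)$. The growth bound follows from \eqref{eq:crude}. Away from the origin $f$ is the divergence of a bounded field, so Caccioppoli's inequality bounds $v_\rho$ in $W^{1,p}_{loc}(\Omega\setminus\{0\})$. Therefore $v$ is a local weak solution there.
\end{proof}

\section{Main proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
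The number $\alpha_0$ comes from Proposition~\ref{prop:env}. Parts (i) and (ii) are Proposition~\ref{prop:ex}, and part (iii) is Proposition~\ref{prop:uniq}. Lemma~\ref{lem:datum} and Proposition~\ref{prop:non} give part (iv).
\end{proof}

\end{document}
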